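\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rems}[thm]{Remarks}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\renewcommand{\Re}{\operatorname{Re}}

\title{Six planes and hyperbolicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{{\it 2020 Mathematics Subject Classification}: 14J70, 32Q45.\\
\mbox{\hspace{11pt}}{\it Key words}: Kobayashi hyperbolicity,
algebraic hyperbolicity, Brody curve, projective surface}


\begin{document}

\begin{abstract}
We give a short proof of a theorem of Ciliberto and Zaidenberg: for every
$d\ge 6$ there is a Kobayashi hyperbolic surface of degree $d$ in $\PP^3$,
and a very general surface of this degree is algebraically hyperbolic. The
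proof condenses Duval's deformation of six planes into a single limit
argument, applied repeatedly. Its analytic tools are Brody's lemma and
elementary function theory.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

For which $d$ does $\PP^3$ contain a surface of degree $d$ without entire
curves? Call a complex projective variety $X$ \emph{(Kobayashi) hyperbolic}
if every holomorphic map $\C\to X$ is constant. Following \cite{CZ}, call it
\emph{algebraically hyperbolic} if every morphism from an abelian variety to
$X$ is constant. Ciliberto and Zaidenberg \cite[\S 4.3]{CZ} proved that
hyperbolic surfaces exist in every degree $d\ge 6$, and deduced that a very
general surface of such a degree is algebraically hyperbolic. This is
Theorem \ref{mthm} below.

Their proof has three cases. For $d\ge 8$ it quotes the deformation of two
cones due to Shiffman and Zaidenberg \cite{SZ2}. For $d=6$, first settled by
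Duval \cite{Du1}, and for $d=7$, it deforms scrolls of genus two, whose
double curves are studied through further degenerations. Recent preprints go
far beyond existence. They treat almost every hypersurface of degree at
least $2n-2$ in $\PP^n$ for large $n$ \cite{GHX}, and general surfaces of
degree at least $5$ in $\PP^3$ \cite[Theorem 1.4]{En}. None of these results
is used here.

The simplest earlier proof that we know, and the one closest to ours, is
Duval's second construction of a sextic \cite[\S 1]{Du3}. Huynh extended it
to $\PP^n$ for $n\le 6$ \cite{Hu1}, and both authors observe that it works in
higher degrees \cite{Du3, Hu2}. It combines Picard's theorem with three
different limit arguments. The first, by extraction of roots as in
\cite{BD}, proves Green's theorem that an entire curve in $\PP^2$ cannot omit
five lines in general position. The second is the non--percolation argument
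of \cite{SZ1}, which passes from a union of six planes to the nearby members
of a pencil. The third pushes the base points of this pencil towards the
triple points, one double line at a time.

We need only one limit argument, Proposition \ref{step}. We add $\PP^3$
itself to the list of the fifteen double lines, so that smoothing the planes
becomes the last step of the same induction. We also carry out the whole
induction with curves of bounded derivative. For these, one elementary lemma
replaces the theorems of Picard and Green. The same six planes serve for all
$d\ge 6$.

The result is a shorter form of Duval's proof, and we do not claim a new
method. The perturbation by monomials and the idea of moving the base points
into the triple points are his, and Lemma \ref{omit} is known. For a reader
who grants the theorems of Picard and Green, the gain over \cite{Du3} is
modest: two arguments become one. We have not been able to remove the
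induction.

Section \ref{sec:brody} collects what we need about Brody curves. In
\S\ref{ssec:system} we write down the surfaces, in \S\ref{ssec:step} we prove
the induction step, and in \S\ref{ssec:main} we deduce the theorem.

\section{Brody curves}\label{sec:brody}

\subsection{Generalities on Brody curves}
A holomorphic map $f:\C\to\PP^r$ has a holomorphic lift
$\tilde f:\C\to\C^{r+1}\setminus\{0\}$. The Fubini--Study norm of its
derivative is $\|f'\|=\|\tilde f\wedge\tilde f'\|/\|\tilde f\|^2$, and
\begin{equation}\label{lap}
\Delta\log\|\tilde f\|=2\|f'\|^2\,.
\end{equation}
We call $f$ a \emph{Brody curve} if $\|f'\|\le 1$ everywhere and
$\|f'(0)\|=1$. We say that $f$ lies in a set if its image does. We use three
standard facts.
\begin{itemize}
\item[(B1)] (Brody's lemma \cite{Br}.) A closed subvariety of $\PP^r$ which
is not hyperbolic contains a Brody curve.
\item[(B2)] (Ascoli's theorem.) Every sequence of Brody curves in $\PP^r$ has
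a subsequence converging locally uniformly to a Brody curve.
\item[(B3)] (Hurwitz' theorem.) Let $f_n\to f$ locally uniformly, and let $H$
be a hyperplane not containing $f$. Then every point of $f(\C)\cap H$ is a
limit of points $x_n\in f_n(\C)\cap H$.
\end{itemize}

\subsection{Brody curves omitting hyperplanes}
The next lemma is the easy case of Green's theorem (see \cite{Gr}). The
reduction to exponentials of polynomials is well known; cf.\
\cite{BD, Du2, Er}. We use it for $r=1$ and $r=2$.

\begin{lem}\label{omit}
A Brody curve in $\PP^r$ cannot omit $2r+1$ hyperplanes in general position.
\end{lem}

\begin{proof}
Suppose that $f$ omits the hyperplanes $\{h_j=0\}$, where the $h_j$ are linear
forms of norm $1$. Write $h_j\circ\tilde f=e^{g_j}$ and
$u_j=\log\|\tilde f\|-\Re g_j$. Then $u_j\ge 0$, and $u_j-|z|^2/2$ is
superharmonic by \eqref{lap}. So the mean of $u_j$ on the circle $|z|=R$ is
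$O(R^2)$, and the same holds for $|\Re(g_i-g_j)|\le u_i+u_j$. The Taylor
coefficients $a_\nu$ of $g_i-g_j$ satisfy
\[
a_\nu R^\nu=\frac1\pi\int_0^{2\pi}
\Re(g_i-g_j)(Re^{\sqrt{-1}\,\theta})\,e^{-\sqrt{-1}\,\nu\theta}\,d\theta
\qquad(\nu\ge 1)\,,
\]
hence $g_i-g_j$ is a polynomial.

Take a ray from $0$ along which $\Re(g_i-g_j)\to\pm\infty$ whenever $g_i-g_j$
is non--constant. Choose $i$ such that $\Re g_i$ is eventually the largest on
this ray. For each $j$, either $g_i-g_j$ is constant or $u_j\to+\infty$ along
the ray. A cluster point of $f$ along the ray lies on all the hyperplanes of
the second kind, so there are at most $r$ of these. Therefore $r+1$ of the
functions $h_j\circ\tilde f$ are proportional. The corresponding $h_j$ are
homogeneous coordinates on $\PP^r$, so $f$ is constant, a contradiction.
\end{proof}

\section{Six planes and Kobayashi hyperbolicity}

\subsection{A linear system attached to six planes}\label{ssec:system}
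Fix $d\ge 6$. By Vandermonde's determinant, any four of the linear forms
\[
p_j=x_0+jx_1+j^2x_2+j^3x_3,\qquad j=0,\ldots,6\,,
\]
are independent. Consider the six planes $H_j=\{p_j=0\}$, $j=1,\ldots,6$.
Below, the word \emph{plane} always means one of these. Two planes meet in a
\emph{double line} and three in a \emph{triple point}. Each double line is cut
by the remaining four planes in four distinct triple points. Let $U$ be the
set of points lying on exactly one plane.

Let $L_1,\ldots,L_{15}$ be the double lines, in any order, and put
$L_{16}=\PP^3$. For each $k$ choose a monomial $m_k$ of degree $d$ in
$p_1,\ldots,p_6$ such that
\[
p_j\ \text{occurs in}\ m_k\quad\Longleftrightarrow\quad
L_k\not\subseteq H_j\,.
\]
This is possible because $d\ge 6$. Given $\lambda_1,\lambda_2,\ldots\in\C$, we
set, for $0\le k\le 16$,
\[
\begin{aligned}
F_k&=p_0^d+\lambda_1m_1+\ldots+\lambda_km_k\,,\\
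Z_k&=\{F_k=0\}\cap(L_1\cup\ldots\cup L_k)\,,\\
Y_k&=U\cup Z_k\,.
\end{aligned}
\]
Thus $Y_0=U$, while $Y_{16}$ contains the whole surface $\{F_{16}=0\}$.

\begin{lem}\label{base}
{\rm (i)} The form $F_k$ vanishes at no triple point. Hence $Y_k$ contains no
triple point.

{\rm (ii)} If $k\ge 1$ and $L_k\not\subseteq H_j$, then the closed set
$Z_k\cap H_j$ does not depend on $\lambda_k$ and is contained in $Y_{k-1}$.
\end{lem}

\begin{proof}
(i) At most two planes contain $L_l$. So every $m_l$ vanishes at every triple
point, whereas $p_0$ does not.

(ii) On $H_j$ we have $m_k=0$, that is, $F_k=F_{k-1}$. This gives the first
assertion. Let $x\in Z_k\cap H_j$ with $x\notin U$. By (i), $x$ lies on exactly
one double line $L_l$, and $L_l\subseteq H_j$. Then $l\neq k$, and $l\le k$ by
the definition of $Z_k$. Hence $x\in Z_{k-1}$.
\end{proof}

\subsection{The induction step}\label{ssec:step}

\begin{prop}\label{step}
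Let $1\le k\le 16$, and let $\lambda_1,\ldots,\lambda_{k-1}$ be such that
$Y_{k-1}$ contains no Brody curve. If $|\lambda_k|$ is large enough, then $Y_k$
contains no Brody curve either.
\end{prop}

\begin{proof}
Suppose the contrary. Then there is a sequence of values of $\lambda_k$ tending
to $\infty$, with corresponding sets $Z^{(n)}=Z_k$, and Brody curves $f_n$
lying in $U\cup Z^{(n)}$. By (B2) we may assume that $f_n$ converges to a Brody
curve $f$. We will reach a contradiction by showing that $f$ lies in
$Y_{k-1}$.

Dividing the equation $F_{k-1}+\lambda_km_k=0$ by $\lambda_k$, we see that
$m_k$ vanishes at every cluster point of a sequence $x_n\in Z^{(n)}$. Hence $f$
lies in the union of the planes, and so in one of them, say $H_i$. If $k\le 15$
we can take $H_i\supseteq L_k$. Indeed, in this case $f_n$ itself lies in a
plane, which we may assume independent of $n$. If this plane did not contain
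$L_k$, then $f_n$ would lie in $Y_{k-1}$ by Lemma \ref{base}(ii). So, for every
$k$, at most one plane other than $H_i$ contains $L_k$.

Let $H_j$ be a plane which does not contain $f$, and hence does not contain
$f_n$ for large $n$. Such an $f_n$ meets $H_j$ only in $Z^{(n)}$, because near a
point of $(U\cap H_j)\setminus Z^{(n)}$ the set $U\cup Z^{(n)}$ coincides with
$H_j$. By (B3), every $x\in f(\C)\cap H_j$ is a limit of points
$x_n\in Z^{(n)}\cap H_j$. In view of Lemma \ref{base}(ii), this gives
\begin{equation}\label{key}
m_k(x)=0,\qquad\text{and}\qquad x\in Y_{k-1}\quad\text{if}\quad
L_k\not\subseteq H_j\,.
\end{equation}

Suppose that $f$ lies in a double line of $H_i$. At least three of the four
planes cutting this line do not contain $L_k$. By \eqref{key} and Lemma
\ref{base}(i), $f$ omits the three corresponding triple points. This
contradicts Lemma \ref{omit} with $r=1$. Therefore \eqref{key} applies to every
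$j\neq i$.

Now let $x\in f(\C)\setminus U$, so that $x\in H_j$ for some $j\neq i$. We can
choose $j$ with $L_k\not\subseteq H_j$. Indeed, if $L_k\subseteq H_j$, then
$L_k=H_i\cap H_j$, and the equality $m_k(x)=0$ says that $x$ lies on a third
plane. So $x\in Y_{k-1}$ by \eqref{key}. Since also $U\subseteq Y_{k-1}$, the
curve $f$ lies in $Y_{k-1}$.
\end{proof}

\subsection{Hyperbolic surfaces of every degree $d\ge 6$}\label{ssec:main}

\begin{thm}[Ciliberto--Zaidenberg]\label{mthm}
Let $d\ge 6$. Then $\PP^3$ contains a smooth hyperbolic surface of degree $d$,
and a very general surface of degree $d$ in $\PP^3$ is algebraically
hyperbolic.
\end{thm}

\begin{proof}
A Brody curve in $Y_0=U$ would lie in a plane and omit five lines in general
position there. This is excluded by Lemma \ref{omit} with $r=2$. By
Proposition \ref{step} we can choose $\lambda_1,\ldots,\lambda_{16}$ in turn so
that $Y_{16}$ contains no Brody curve. Then $\{F_{16}=0\}$ is hyperbolic by
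(B1). By (B1) and (B2), the hyperbolic members of $|\mathcal O_{\PP^3}(d)|$ form
a set $\Omega$ which is open in the classical topology. Being non--empty,
$\Omega$ contains smooth surfaces.

For the second assertion we use a standard conjugation argument. Call a
surface \emph{generic} if it has an equation in which $x_0^d$ has coefficient
$1$ and the other coefficients are algebraically independent over $\Q$. The
generic surfaces form the complement of countably many hypersurfaces in
$|\mathcal O_{\PP^3}(d)|$. In particular, $\Omega$ contains a generic surface
$X$. Any generic surface $X'$ is carried to $X$ by an automorphism $\sigma$ of
the field $\C$. A non--constant morphism $A\to X'$ from an abelian variety would
thus give a non--constant morphism $A^\sigma\to X$. Its lift to the universal
cover $\C^g$ of $A^\sigma$ would be non--constant on some affine line, which is
impossible because $X$ is hyperbolic. Hence every generic surface is
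algebraically hyperbolic.
\end{proof}

\begin{rems}
(i) One can take for the $\lambda_k$ positive integers, each large enough in
terms of the preceding ones. The surface $\{F_{16}=0\}$ is then defined over
$\Q$.

(ii) The proof needs the parameters to be chosen one at a time. If
$\lambda_1,\ldots,\lambda_{15}$ tend to $\infty$ together, (B3) only tells us
that a limit curve in $H_i$ crosses the double lines at triple points. Such
curves exist: take the conic through the vertices of a pentagon formed by the
five double lines of $H_i$.

(iii) The construction does not reach $d=5$. With five planes, each plane
carries four double lines. A diagonal of this quadrilateral meets them in only
two points, so $U$ already contains a copy of $\C^*$.
\end{rems}

\end{document}
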